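\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\slt}{\mathfrak{sl}_{2}}

\begin{document}
\title{Algebraic goodness of absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Yoneda extension groups of finite dimensional $\ell$-adic Galois representations with continuous Galois cohomology. The two agree for $p$-adic fields, and Petrov and Zavyalov raised the question of which other fields have this property. We show that for odd $\ell$ it fails for every number field. More generally it fails for every infinite finitely generated field of characteristic different from $\ell$ whose prime field contains no primitive $\ell$-th root of unity. As a consequence, the derived equivalences of Beilinson and Nori fail for every non-empty variety over such a field. In the other direction, we show that a complete discretely valued field of residue characteristic different from $\ell$ has the property exactly when its residue field does.
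\end{abstract}

\tableofcontents

\section{Introduction}

A finite dimensional $\ell$-adic representation $V$ of a profinite group $G$ has two kinds of cohomology. One is the continuous cohomology $H^{i}(G,V)$, which is what occurs in the theory of $\ell$-adic sheaves. The other is the group $\op{Ext}^{i}(\Ql,V)$ in the category of finite dimensional representations, that is, the cohomology of the pro-algebraic completion of $G$. The group $G$ is algebraically good if the two always agree. In that case every bounded complex with a continuous action of $G$ and finite dimensional cohomology can be replaced by a complex of finite dimensional representations.

The absolute Galois group of a finite extension of $\mathbb{Q}_{p}$ is algebraically good. This is due to Emerton and Kisin for $\ell=p$ \cite[Proposition~1.3.2]{ek} and to Petrov and Zavyalov for all $\ell$ \cite[\S 4.1]{pz}. The latter use it to prove formality for rigid analytic spaces satisfying the weight-monodromy conjecture, and leave open which other fields have the property. The counterexamples they record, due to Scavia, are fields whose absolute Galois group is an infinite product of copies of $\Zl$. The question is also the zero dimensional case of a geometric one. Over an algebraically closed field, the constructible derived category of a variety is the derived category both of perverse sheaves \cite{be} and of constructible sheaves \cite{no,ba}, and one would like to know over which fields this remains true.

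In this paper we settle these questions for finitely generated fields, apart from finitely many $\ell$. The answer is negative. For each odd $\ell$ there are a three dimensional representation $V$ of $G_{\mathbb{Q}}$ and a class in $H^{2}(\mathbb{Q},V)$ which does not come from a Yoneda extension over any finitely generated field of characteristic zero. In characteristic $p$ the same holds with $\mathbb{F}_{p}(t)$ in place of $\mathbb{Q}$, provided $\ell\nmid p(p-1)$ (Theorem~\ref{main}). The method does not cover $\ell=2$, nor the divisors of $p-1$ in characteristic $p$. Our representation is ramified at infinitely many places, and we make no claim about representations which are unramified almost everywhere.

The text has three parts. Section~\ref{review} recalls the notion of an algebraically good group, which was studied for discrete groups by Katzarkov, Pantev and To\"en \cite{kpt}. In section~\ref{construction} we build a representation $\rho$ into $\op{SL}_{2}(\Zl)$. At many of its ramified places the image of Frobenius is much closer to the identity than the image of inertia, and the Frobenius elements at these places accumulate at every point of the common kernel of $\rho$ and the cyclotomic character. Irreducible representations with infinitely many ramified primes were first constructed by Ramakrishna \cite{ra}, and Khare, Larsen and Ramakrishna showed how to prescribe their local behavior \cite{klr}. We follow the same inductive scheme, but start from the trivial residual representation, so that each step is an instance of the Scholz--Reichardt method \cite[\S 2.1]{se}.

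Section~\ref{fields} explains why such places obstruct Yoneda extensions. In the algebraic monodromy group of any representation containing $\rho$, they force $\slt$ to be an ideal of the centralizer of a certain torus. A generic decomposition group lies in a conjugate of this centralizer. Hence every Yoneda class with coefficients in $\op{ad}^{0}\rho(1)$ vanishes at some unramified place, whereas there are continuous classes vanishing at none. We end with the application to sheaves and with the positive result for discretely valued fields, which includes the higher local fields.

\bigskip

\noindent
\textit{Conventions:} Representations are continuous and finite dimensional over $\Ql$, and they form the category $\op{Rep}(G)$. Cohomology of profinite groups is continuous cochain cohomology. We write $G_{F}$ for the absolute Galois group of $F$ and $\chi$ for the cyclotomic character. For a finite place $v$ of a global field, $G_{v}$ is a decomposition group and $q_{v}$ is the size of the residue field. Its tame quotient is generated by an arithmetic Frobenius $\sigma$ and an inertia element $\tau$, subject to $\sigma\tau\sigma^{-1}=\tau^{q_{v}}$. We refer to \cite{nsw} for class field theory and Galois cohomology, and to \cite[\S\S 11--12]{bo} for Cartan subgroups.

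\section{Review of algebraically good groups}\label{review}

For a profinite group $G$ and $V\in\op{Rep}(G)$, the connecting homomorphisms define maps
\[
\varphi^{i}:\op{Ext}^{i}_{\op{Rep}(G)}(\Ql,V)\longrightarrow H^{i}(G,V),
\]
which are bijective for $i\leq 1$.

\begin{df}
A \emph{Yoneda class} is an element of the image of some $\varphi^{i}$. The group $G$ is \emph{algebraically good} (at $\ell$) if $\varphi^{i}$ is bijective for all $i$ and $V$. A field $F$ is algebraically good if $G_{F}$ is.
\end{df}

The following criterion is standard. See \cite[\S 4.3]{kpt} for discrete groups and \cite[\S 4.1]{pz} for profinite ones.

\begin{lem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item The group $G$ is algebraically good.
\item For all $i>0$ and all $V$, every class in $H^{i}(G,V)$ is killed by some injection $V\hookrightarrow V'$ in $\op{Rep}(G)$.
\item The functor from $D^{b}(\op{Rep}(G))$ to the derived category of $\Ql$-sheaves on the pro-\'etale site of $BG$ is fully faithful.
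\end{enumerate}
\end{lem}

The pull-back of a Yoneda class along a continuous homomorphism is a Yoneda class. Likewise, by condition (2), a retract of an algebraically good group is algebraically good.

We will use one source of retracts. If $F$ is a complete discretely valued field with residue field $k$, then $G_{F}\to G_{k}$ has a continuous section. A compatible system of roots of a uniformizer gives a section into the tame quotient, and the wild inertia group has a complement by \cite{kpr}.

\section{An infinitely ramified representation}\label{construction}

Let $K_{0}$ be $\mathbb{Q}$ or $\mathbb{F}_{p}(t)$, and put $G=G_{K_{0}}$. Until the end of section~\ref{sheaves} we assume that $\ell$ is invertible in $K_{0}$ and that $\mu_{\ell}\not\subset K_{0}$. In particular $\ell$ is odd.

\subsection{Lifting with local conditions}

Let $P_{k}$ be the kernel of $\op{SL}_{2}(\Zl)\to\op{SL}_{2}(\mathbb{Z}/\ell^{k})$. For $k\geq 1$ the subgroup $P_{k}/P_{k+1}\simeq\slt(\Fl)$ is central in $P_{1}/P_{k+1}$. The matrices
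\[
X_{1}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X_{2}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
X_{3}=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}
\]
form a basis of $\slt(\mathbb{Z})$, and $X_{j}=a_{j}X_{1}a_{j}^{-1}$ for some $a_{j}\in\op{GL}_{2}(\mathbb{Z})$. Let $w$ be a place with $q=q_{w}\equiv 1 \bmod \ell$, and choose tame generators $\sigma,\tau$. The formulas
\begin{equation}\label{local}
\sigma\longmapsto a_{j}\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix}a_{j}^{-1},
\qquad
\tau\longmapsto 1+\ell^{k}X_{j},
\end{equation}
with $q^{1/2}\in 1+\ell\Zl$, respect the tame relation. They therefore define a homomorphism $G_{w}\to P_{1}$.

From now on $S$ denotes a finite set of places of $K_{0}$ containing $\infty$, and also containing $\ell$ if $K_{0}=\mathbb{Q}$.

\begin{lem}\label{character}
Let $L/K_{0}$ be a finite Galois $\ell$-extension and let $m\geq 1$. Suppose given characters $\psi_{v}:G_{v}\to\Fl$ for $v\in S$. There exist a place $w\notin S$ which splits completely in $L(\mu_{\ell^{m}})$ and a character $\psi:G\to\Fl$, unramified outside $S\cup\{w\}$, such that $\psi|_{G_{v}}=\psi_{v}$ for all $v\in S$.
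\end{lem}

\begin{proof}
Let $E$ be the group of $S$-units. View $\psi_{v}$ as a character of $K_{0,v}^{\times}$ and put $\lambda=-\sum_{v\in S}\psi_{v}:E\to\Fl$. Let $K_{1}=K_{0}(\mu_{\ell})$ and $M=K_{1}(E^{1/\ell})$. The group $\Delta=\op{Gal}(K_{1}/K_{0})$ is non-trivial of order prime to $\ell$. So $E/E^{\ell}$ injects into $K_{1}^{\times}/K_{1}^{\times\ell}$, and $\op{Gal}(M/K_{1})=\op{Hom}(E,\mu_{\ell})$. On this group $\Delta$ acts through a non-trivial character.

The field $L(\mu_{\ell^{m}})$ is the compositum of $K_{1}$ with a Galois $\ell$-extension of $K_{0}$. Thus $\Delta$ acts trivially on the abelianization of $\op{Gal}(L(\mu_{\ell^{m}})/K_{1})$, and it follows that $M\cap L(\mu_{\ell^{m}})=K_{1}$.

Fix a generator $\zeta$ of $\mu_{\ell}$. By Chebotarev's theorem there are a place $w\notin S$, completely split in $L(\mu_{\ell^{m}})$, and a prime of $K_{1}$ above it modulo which $u^{(q_{w}-1)/\ell}\equiv\zeta^{\lambda(u)}$ for all $u\in E$. Hence $\lambda$ extends to a character $\psi_{w}:\mathcal{O}_{w}^{\times}\to\Fl$. The character $\psi_{w}+\sum_{v\in S}\psi_{v}$ of
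\[
\prod_{v\in S}K_{0,v}^{\times}\times\prod_{v\notin S}\mathcal{O}_{v}^{\times}
\]
vanishes on $E$. The ring of $S$-integers is principal, so the quotient of this product by $E$ is the id\`ele class group. Class field theory now gives $\psi$.
\end{proof}

By an \emph{approximation of level $k$} we mean the following data: a set $S$, a homomorphism $\rho_{k}:G\to P_{1}/P_{k}$ unramified outside $S$, and for each $v\in S$ a decomposition group $G_{v}$ with a lift $\rho_{v}:G_{v}\to P_{1}$ of $\rho_{k}|_{G_{v}}$.

\begin{lem}\label{lifting}
Every approximation $(S,\rho_{k},(\rho_{v}))$ of level $k\geq 1$ extends to an approximation $(S',\rho_{k+1},(\rho_{v}))$ of level $k+1$. Here $S\subset S'$, the homomorphism $\rho_{k+1}$ lifts $\rho_{k}$, and the local data at $S$ are unchanged. For $v\in S'-S$, either $\rho_{v}$ is unramified or $q_{v}\equiv 1\bmod\ell^{k+1}$.
\end{lem}

\begin{proof}
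The obstruction to lifting $\rho_{k}$ lies in $H^{2}(G,\Fl)\otimes\slt(\Fl)$. It vanishes at the places of $S$ by assumption, and at the other places because $\rho_{k}$ is unramified there. A locally trivial class in $H^{2}(G,\Fl)$ is zero, as one sees by restricting to $K_{0}(\mu_{\ell})$ and using the Hasse principle for the Brauer group. So there is a lift $\rho':G\to P_{1}/P_{k+1}$.

Add to $S$ the finitely many other places at which $\rho'$ ramifies, and choose at each of them an unramified lift $\rho_{v}$ of $\rho_{k}|_{G_{v}}$. For every $v\in S$ there are then characters $\psi_{v,j}:G_{v}\to\Fl$ with
\[
\rho_{v}\equiv\Big(1+\ell^{k}\sum_{j=1}^{3}\psi_{v,j}X_{j}\Big)\,\rho'|_{G_{v}}\pmod{\ell^{k+1}}.
\]
Apply Lemma~\ref{character} to the $\psi_{v,1}$, with $m=k+1$ and with $L$ the field cut out by $\rho'$. Replace $\rho'$ by $(1+\ell^{k}\psi X_{1})\rho'$. This makes all the $\psi_{v,1}$ zero and does not change the other $\psi_{v,j}$.

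On $G_{w}$ the new $\rho'$ equals $1+\ell^{k}\psi X_{1}$. If $\psi$ is unramified at $w$ there is nothing to do. Otherwise choose tame generators with $\psi(\tau)=1$ and $\psi(\sigma)=0$. As $q_{w}\equiv 1\bmod\ell^{k+1}$, formula \eqref{local} with $j=1$ gives a lift $\rho_{w}$ of $\rho'|_{G_{w}}$. Add $w$ to $S$ with this lift, so that all the $\psi_{w,j}$ vanish.

Repeating the operation for $j=2$ and then for $j=3$ produces $\rho_{k+1}$.
\end{proof}

\subsection{The representation $\rho$}

\begin{prop}\label{rho}
There is a continuous homomorphism $\rho:G\to P_{1}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $m$, all but finitely many of the places $v$ at which $\rho$ ramifies satisfy $q_{v}\equiv 1\bmod\ell^{m}$.
\item[(b)] Let $g\in\ker\rho\cap\ker\chi$ and $j\in\{1,2,3\}$. There are decomposition groups $G_{w_{k}}$, $k\geq 1$, with tame generators $\sigma_{k},\tau_{k}\in G_{w_{k}}$, such that $\sigma_{k}\to g$, the inertia subgroups of the $G_{w_{k}}$ tend to $1$, and
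\[
\rho(\tau_{k})=1+\ell^{k}X_{j},\qquad \rho(\sigma_{k})\equiv 1 \bmod \ell^{2k},\qquad q_{w_{k}}\equiv 1\bmod\ell^{2k}.
\]
\item[(c)] The image of $(\rho,\chi)$ is open in $\op{SL}_{2}(\Zl)\times\Zl^{\times}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a decreasing basis $(U_{k})$ of open normal subgroups of $G$. Start from the approximation of level $1$ in which $S$ is minimal and all the $\rho_{v}$ are trivial.

Suppose that an approximation of level $k$ is given. Consider the finitely many pairs $(C,j)$, where $j\in\{1,2,3\}$ and $C$ is a coset of $U_{k}$ meeting $\ker\rho_{k}\cap\ker\chi$. For each pair, Chebotarev's theorem gives a new place $w\notin S$ with $q_{w}\equiv 1\bmod\ell^{2k}$, and a decomposition group $G_{w}$ which has inertia subgroup contained in $U_{k}$ and a Frobenius element $\sigma\in C\cap\ker\rho_{k}$. Then $\rho_{k}$ is trivial on $G_{w}$, so \eqref{local} defines a lift $\rho_{w}$ of $\rho_{k}|_{G_{w}}$. Add all these places to $S$ with these lifts, and apply Lemma~\ref{lifting} to pass to level $k+1$.

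Let $\rho=\lim\rho_{k}$. It restricts to $\rho_{v}$ at every place which eventually belongs to $S$, and it is unramified elsewhere. This gives (a). For (b), take the place attached at level $k$ to the pair $(gU_{k},j)$. By (b) the Lie algebra of the image of $(\rho,\chi)$ contains the elements $(X_{j},0)$. Since $\chi$ has open image, (c) follows.
\end{proof}

\subsection{A class which is locally non-zero}

Let $T=\slt(\Zl)(1)$, on which $G$ acts by $\op{Ad}\rho\otimes\chi$, and let $V=T\otimes\Ql$. Let $\Sigma$ be the set of finite places of $K_{0}$, not dividing $\ell$, at which $\rho$ is unramified.

\begin{lem}\label{class}
There is a class $\alpha\in H^{2}(G,V)$ whose restriction to $G_{v}$ is non-zero for every $v\in\Sigma$.
\end{lem}

\begin{proof}
Let $v\in\Sigma$. By local duality $H^{2}(G_{v},V)$ is dual to the centralizer of $\rho(G_{v})$ in $\slt(\Ql)$. This is non-zero because $\rho(G_{v})$ is procyclic.

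The group $G$ has $\ell$-cohomological dimension $2$, so the system $H^{2}(G,T/\ell^{n})$ has surjective transition maps. As $H^{2}(G,T)$ surjects onto the limit of this system, it surjects onto $H^{2}(G,T/\ell)$. Moreover $T/\ell\simeq\mu_{\ell}^{\oplus 3}$, and $\op{Br}(K_{0})[\ell]\to\op{Br}(K_{0,v})[\ell]$ is onto. Thus $H^{2}(G,T)$ surjects onto $H^{2}(G_{v},T/\ell)$. The $\Zl$-module $H^{2}(G_{v},T)$ is finitely generated, and its reduction modulo $\ell$ injects into $H^{2}(G_{v},T/\ell)$. By Nakayama's lemma $H^{2}(G,T)\to H^{2}(G_{v},T)$ is onto. We can therefore choose a continuous cocycle $z_{v}:G^{2}\to T$ whose class in $H^{2}(G_{v},V)$ is non-zero.

Let $\mathcal{B}$ be the Banach space of families $c=(c_{v})_{v\in\Sigma}$ in $\Ql$ tending to zero. For $c\in\mathcal{B}$ the series $\sum c_{v}z_{v}$ converges uniformly to a continuous cocycle. For each $v\in\Sigma$ we obtain a non-zero linear map $\mathcal{B}\to H^{2}(G_{v},V)$. It is continuous, since it sends the unit ball into the image of $H^{2}(G_{v},T)$. By Baire's theorem, the kernels of these countably many maps do not cover $\mathcal{B}$.
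\end{proof}

\section{Good and bad fields}\label{fields}

\subsection{Monodromy groups containing $\rho$}

Let $\Gamma\subset G$ be an open subgroup, and let $r:\Gamma\to\op{GL}_{d}(\Zl)$ be a representation having $\rho$ and $\chi$ as direct summands. After shrinking $\Gamma$ we may assume that $r\equiv 1\bmod\ell$ and that the Zariski closure $\mathbf{H}$ of $r(\Gamma)$ is connected. We regard algebraic groups and their Lie algebras over $\overline{\mathbb{Q}}_{\ell}$. The maps $\rho$ and $\chi$ extend to homomorphisms $\mathbf{H}\to\op{SL}_{2}$ and $\mathbf{H}\to\mathbb{G}_{m}$, which we denote by the same letters.

The group $r(\Gamma)$ is a pro-$\ell$ group. So on a decomposition group of $\Gamma$ at a place $v\nmid\ell$ the representation $r$ is tame, and $Y=\log r(\tau)$ satisfies
\begin{equation}\label{tame}
Y\in\fr{h}\cap M_{d}(\Zl),\qquad \op{Ad}(r(\sigma))\,Y=q_{v}Y.
\end{equation}

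Put $N=\Gamma\cap\ker\rho\cap\ker\chi$, and let $\mathbf{N}$ be the identity component of the Zariski closure of $r(N)$. It is normal in $\mathbf{H}$. By Proposition~\ref{rho}(c), $\Gamma/N$ is an $\ell$-adic Lie group with Lie algebra $\slt\oplus\Ql$. It has dense image in the quotient of $\mathbf{H}$ by the closure of $r(N)$. Since semisimple Lie subalgebras are algebraic, we get
\begin{equation}\label{quotient}
\fr{h}/\fr{n}=\slt\oplus\fr{a},
\end{equation}
where $\fr{a}$ is central and $d\rho$ is the first projection.

\begin{lem}\label{centralizer}
There is a non-empty open subset $O\subset\mathbf{N}$, stable under conjugation by $\mathbf{N}$, such that for every $h\in O$ the fixed subalgebra $\fr{h}^{h}$ of $\op{Ad}(h)$ satisfies $d\rho(\fr{h}^{h})=\slt$.
\end{lem}

\begin{proof}
For $h\in\mathbf{N}$ consider the linear map
\[
B_{h}:\fr{h}\longrightarrow\fr{h}\oplus\slt,\qquad y\longmapsto(\op{Ad}(h)y-y,\ d\rho(y)).
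\]
Let $O$ be the open set on which the rank of $B_{h}$ is maximal. It is stable under conjugation because $\rho$ is trivial on $\mathbf{N}$. The images of the $B_{h}$ form a subbundle of the trivial bundle $O\times(\fr{h}\oplus\slt)$. We must show that it contains the constant sections $(0,X_{j})$. This is a Zariski closed condition on $h\in O$, so it is enough to check it at the points $h=r(g)\in O$ with $g\in N$.

Take the sequence given by Proposition~\ref{rho}(b) for $g$ and $j$. For large $k$ the group $G_{w_{k}}$ lies in $\Gamma$. Put $Y_{k}=\log r(\tau_{k})$, so that $d\rho(Y_{k})=\ell^{k}X_{j}$.

The surjection of compact $\ell$-adic Lie groups $r(\Gamma)\to(\rho,\chi)(\Gamma)$ has an analytic local section sending $1$ to $1$, and $(\rho,\chi)(\sigma_{k})\equiv 1\bmod\ell^{2k}$. Hence there is a constant $c$ such that for large $k$ we can write
\[
\sigma_{k}=\gamma_{k}g_{k},\qquad g_{k}\in N,\qquad r(\gamma_{k})\equiv 1\bmod\ell^{2k-c}.
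\]
The elements $h_{k}=r(g_{k})$ of $r(N)$ converge to $h$, so they lie in $O$ for large $k$. By \eqref{tame},
\[
\op{Ad}(h_{k})Y_{k}=q_{w_{k}}\op{Ad}(r(\gamma_{k}))^{-1}Y_{k}\equiv Y_{k}\pmod{\ell^{2k-c}}.
\]
Dividing by $\ell^{k}$ we find that $B_{h_{k}}(\ell^{-k}Y_{k})$ converges to $(0,X_{j})$. A subbundle is closed in the $\ell$-adic topology, so $(0,X_{j})$ is in the image of $B_{h}$.
\end{proof}

Let $\mathbf{S}$ be a maximal torus of $\mathbf{N}$, and let $\mathbf{C}$ be its centralizer in $\mathbf{H}$. This is a connected group with Lie algebra $\fr{c}=\fr{h}^{\mathbf{S}}$.

\begin{lem}\label{ideal}
The Lie algebra $\fr{c}$ has an ideal $\fr{s}$ which $d\rho$ maps isomorphically onto $\slt$.
\end{lem}

\begin{proof}
The torus $\mathbf{S}$ acts trivially on $\fr{h}/\fr{n}$, so $\fr{c}\to\fr{h}/\fr{n}$ is onto. The group $\mathbf{C}\cap\mathbf{N}$ is a Cartan subgroup of $\mathbf{N}$. It is therefore of the form $\mathbf{S}\times\mathbf{U}$, with $\mathbf{U}$ unipotent and normal in $\mathbf{C}$. The action of $\fr{c}$ on $\fr{u}^{\op{ab}}=\fr{u}/[\fr{u},\fr{u}]$ factors through $\fr{h}/\fr{n}$. We claim that the summand $\slt$ of \eqref{quotient} acts trivially on $\fr{u}^{\op{ab}}$.

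The conjugates of a Cartan subgroup are dense, so $O$ meets $\mathbf{S}\times\mathbf{U}$. Choose $s\in\mathbf{S}$ such that $s\mathbf{U}$ meets $O$, and such that no non-trivial weight of $\mathbf{S}$ on $\fr{h}$ takes the value $1$ at $s$. For $x$ in a dense open subset of $\fr{u}$ the element $h=s\exp(x)$ lies in $O$. By the Jordan decomposition, $\fr{h}^{h}$ is the centralizer of $x$ in $\fr{c}$. By Lemma~\ref{centralizer} its image in $\slt\oplus\fr{a}$ projects onto $\slt$, and on taking brackets we see that this image contains $\slt$. Thus $\slt$ kills the class of $x$ in $\fr{u}^{\op{ab}}$. The claim follows by density.

Let $\fr{s}$ be a Levi subalgebra of $\fr{c}$. As $\fr{c}\cap\fr{n}$ is nilpotent, $\fr{s}$ maps isomorphically onto the summand $\slt$ of \eqref{quotient}. The radical of $\fr{c}$ has a filtration whose graded pieces are $\fr{a}$, $\op{Lie}\mathbf{S}$ and the lower central quotients of $\fr{u}$. The algebra $\fr{s}$ acts trivially on each of these. By complete reducibility it centralizes the radical, so it is an ideal.
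\end{proof}

\begin{lem}\label{generic}
There is a place $v$ of the fixed field of $\Gamma$, lying over $\Sigma$, such that the image under $r$ of its decomposition group is contained in a conjugate of $\mathbf{C}$.
\end{lem}

\begin{proof}
Let $\mathbf{T}\supset\mathbf{S}$ be a maximal torus of $\mathbf{H}$. Its centralizer is $\mathbf{T}\times\mathbf{U}'$ with $\mathbf{U}'$ unipotent, and is contained in $\mathbf{C}$. Let $\mathbf{T}'$ be the dense open set of those $t\in\mathbf{T}$ such that $\chi(t)\neq 1$, and $\lambda(t)\neq\chi(t)$ for every weight $\lambda\neq\chi$ of $\mathbf{T}$ on $\fr{h}$. The union of the conjugates of $\mathbf{T}'\times\mathbf{U}'$ contains a dense open subset $\Omega$ of $\mathbf{H}$.

Choose $m$ such that the open set
\[
\{\gamma\in\Gamma \;:\; r(\gamma)\in\Omega,\ \chi(\gamma)\not\equiv 1\bmod\ell^{m}\}
\]
is non-empty. By Chebotarev's theorem it contains Frobenius elements of infinitely many places. By Proposition~\ref{rho}(a), all but finitely many of these places lie over $\Sigma$. Let $v$ be one that does, and let $\sigma$ be its Frobenius element.

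After conjugating in $\mathbf{H}$ we have $r(\sigma)=tu$ with $t\in\mathbf{T}'$ and $u\in\mathbf{U}'$. In particular $r(\sigma)\in\mathbf{C}$ and $\chi(t)=q_{v}$. By \eqref{tame}, $Y=\log r(\tau)$ is nilpotent and satisfies $\op{Ad}(t)Y=\chi(t)Y$. So $Y$ lies in the weight space of $\chi$. This space is contained in $\fr{c}$, because $\chi$ is trivial on $\mathbf{S}$. Hence $r(\tau)\in\mathbf{C}$ as well.
\end{proof}

\subsection{Finitely generated fields}

\begin{thm}\label{main}
Let $F$ be an infinite finitely generated field. Let $\ell$ be a prime, invertible in $F$, such that the prime field of $F$ contains no primitive $\ell$-th root of unity. There is a three dimensional $V\in\op{Rep}(G_{F})$ for which
\[
\varphi^{2}:\op{Ext}^{2}_{\op{Rep}(G_{F})}(\Ql,V)\longrightarrow H^{2}(G_{F},V)
\]
is not surjective. In particular $F$ is not algebraically good at $\ell$.
\end{thm}

\begin{proof}
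Take $V$ and $\alpha$ as in Lemma~\ref{class}. We first show that the restriction of $\alpha$ to an open subgroup $\Gamma\subset G$ is never a Yoneda class. Suppose that it is the class of an exact sequence
\begin{equation}\label{extension}
0\longrightarrow V\longrightarrow A\longrightarrow B\longrightarrow\Ql\longrightarrow 0
\end{equation}
in $\op{Rep}(\Gamma)$. Shrink $\Gamma$ and apply the previous subsection to $r=\rho\oplus\chi\oplus A\oplus B$. Then \eqref{extension} is a sequence of representations of $\mathbf{H}$. Let $v$ be the place of Lemma~\ref{generic} and $\Gamma_{v}\subset\Gamma$ its decomposition group. Replacing $\mathbf{S}$ by a conjugate, we may assume that $r(\Gamma_{v})\subset\mathbf{C}$. Extend scalars to a finite extension $\Lambda$ of $\Ql$ over which $\mathbf{C}$ and $\fr{s}$ are defined.

The group $\mathbf{C}$ is connected and $\fr{s}$ is a semisimple ideal of its Lie algebra. So every representation $M$ of $\mathbf{C}$ splits functorially as $M^{\fr{s}}\oplus\fr{s}M$. On $V$ the algebra $\fr{s}$ acts by its adjoint representation, which has no invariants. Therefore, as a sequence of representations of $\Gamma_{v}$ over $\Lambda$, \eqref{extension} is the direct sum of
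\[
0\to V\to\fr{s}A\to\fr{s}B\to 0\to 0
\qquad\text{and}\qquad
0\to 0\to A^{\fr{s}}\to B^{\fr{s}}\to\Lambda\to 0.
\]
Thus $\alpha$ vanishes on $\Gamma_{v}$. This group is open in a decomposition group of $G$ at a place of $\Sigma$, and restriction to an open subgroup is injective on cohomology with $\Ql$-coefficients. This contradicts Lemma~\ref{class}.

Now consider $F$. Choosing a separating transcendence basis in positive characteristic, we can write $F$ as the function field of a smooth variety over $K_{0}$. This variety has a closed point whose residue field $K$ is separable over $K_{0}$. Completing at this point gives a $K_{0}$-embedding
\[
F\hookrightarrow K((t_{1}))\cdots((t_{n})).
\]
The sections recalled in section~\ref{review} give a homomorphism $G_{K}\to G_{F}$ whose composite with $G_{F}\to G$ is the inclusion of $G_{K}$. If the pull-back of $\alpha$ to $G_{F}$ were a Yoneda class, its restriction to $G_{K}$ would be one too. We have just excluded this.
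\end{proof}

The class $\alpha$ defines an $\ell$-adic complex on $\op{Spec}F$ with cohomology $V$ in degree $0$ and $\Ql$ in degree $1$. By the theorem, this complex is not isomorphic in the derived category to any complex of finite dimensional Galois representations.

\subsection{Perverse and constructible sheaves}\label{sheaves}

For a scheme $X$ of finite type over $F$, let $D^{b}_{c}(X,\Ql)$ be the constructible derived category of \cite{bs}. For $X=\op{Spec}F$ its morphisms are given by continuous Galois cohomology.

\begin{cor}
Let $F$ and $\ell$ be as in Theorem~\ref{main}, and let $X$ be a non-empty separated scheme of finite type over $F$. Neither of the realization functors
\[
D^{b}(\op{Cons}(X,\Ql))\longrightarrow D^{b}_{c}(X,\Ql),\qquad
D^{b}(\op{Perv}(X,\Ql))\longrightarrow D^{b}_{c}(X,\Ql)
\]
is full.
\end{cor}

\begin{proof}
Let $i:x\to X$ be a closed point, with residue field $F'$. Apply Theorem~\ref{main} to $F'$ to get a morphism $\alpha:\Ql\to V[2]$ on $x$ which is not a Yoneda class. The sheaves $i_{*}\Ql$ and $i_{*}V$ belong to both hearts. If $i_{*}\alpha$ came from the derived category of a heart, it would factor as
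\[
i_{*}\Ql\longrightarrow\mathcal{P}[1]\longrightarrow i_{*}V[2]
\]
with $\mathcal{P}$ in that heart. A product of two classes of degree one is a Yoneda class. So it suffices to find, for each of the two $t$-structures, a $t$-exact functor $R:D^{b}_{c}(X,\Ql)\to D^{b}_{c}(x,\Ql)$ with $R\circ i_{*}\simeq\op{id}$.

For the standard $t$-structure take $R=i^{*}$. For the perverse one, extend the base field to $F'$ and choose a rational point over $x$. Restrict to an affine open set containing this point and no other point over $x$. Then push forward along a closed embedding into $\mathbb{A}^{n}_{F'}$ sending the point to the origin. These operations are $t$-exact.

Consider the shifted vanishing cycle functor $\Phi[-1]$ of the last coordinate. Restricting the Galois action along a section of $G_{F'((t))}\to G_{F'}$, we may view it as a functor to $D^{b}_{c}(\mathbb{A}^{n-1}_{F'},\Ql)$. It is $t$-exact by Gabber's theorem \cite[\S 4]{il}, and it is the identity on complexes supported on $\mathbb{A}^{n-1}$. Applying it $n$ times gives $R$.
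\end{proof}

\subsection{Discretely valued fields}

Here $\ell$ is any prime. The next proposition is the profinite form of the extension theorem of \cite[\S 4.3]{kpt}, and the argument is the one given there, which goes back to Beilinson \cite[\S 2.2]{be}. We treat one class at a time, so that no finiteness assumption on the quotient is needed.

\begin{prop}\label{ext}
Let $1\to I\to\Pi\to Q\to 1$ be an exact sequence of profinite groups. Suppose that $\op{cd}_{\ell}I\leq 1$ and that $H^{1}(I,M)$ is finite for every finite $\ell$-primary $I$-module $M$. If $Q$ is algebraically good, so is $\Pi$.
\end{prop}

\begin{proof}
Let $W\in\op{Rep}(\Pi)$. The assumptions imply that $P=H^{1}(I,W)$ belongs to $\op{Rep}(Q)$. They also give a Hochschild--Serre spectral sequence \cite[\S 3]{ja} with two rows, and hence a functorial exact sequence
\[
H^{n}(Q,W^{I})\longrightarrow H^{n}(\Pi,W)\longrightarrow H^{n-1}(Q,H^{1}(I,W))\stackrel{\delta}{\longrightarrow} H^{n+1}(Q,W^{I}).
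\]
We first embed $W$ in a representation in which all of $H^{1}(I,W)$ dies. The identity of $P$ is a class $e\in H^{0}(Q,H^{1}(I,\op{Hom}(P,W)))$, and
\[
\delta(e)\in H^{2}(Q,\op{Hom}(P,W^{I}))=\op{Ext}^{2}_{\op{Rep}(Q)}(P,W^{I}).
\]
So $\delta(e)$ is killed by an injection $W^{I}\hookrightarrow M$ in $\op{Rep}(Q)$. Let $W_{1}$ be the pushout of $W$ and $M$ along $W^{I}$. The image of $e$ now lifts to $H^{1}(\Pi,\op{Hom}(P,W_{1}))$. A lift is an extension
\[
0\to W_{1}\to W_{2}\to P\to 0
\]
whose connecting map $P\to H^{1}(I,W_{1})$ is induced by $W\hookrightarrow W_{1}$. Hence $H^{1}(I,W)\to H^{1}(I,W_{2})$ is zero.

Now let $\beta\in H^{n}(\Pi,W)$ with $n>0$. Its image in $H^{n}(\Pi,W_{2})$ comes from a class in $H^{n}(Q,W_{2}^{I})$, which is killed by an injection $W_{2}^{I}\hookrightarrow M'$. So $\beta$ dies in the pushout of $W_{2}$ and $M'$ along $W_{2}^{I}$, and Lemma~\ref{criterion} applies.
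\end{proof}

\begin{cor}
Let $F$ be a complete discretely valued field whose residue field $k$ has characteristic different from $\ell$. Then $F$ is algebraically good at $\ell$ if and only if $k$ is.
\end{cor}

\begin{proof}
The inertia group of $F$ is an extension of $\Zl$ by a profinite group of order prime to $\ell$, so Proposition~\ref{ext} gives one implication. The other holds because $G_{k}$ is a retract of $G_{F}$.
\end{proof}

Finite fields have cohomological dimension one and are algebraically good. Hence so is every higher local field whose last residue field is finite of characteristic different from $\ell$. Starting from \cite{pz} instead, the fields $\mathbb{Q}_{p}((t_{1}))\cdots((t_{n}))$ are algebraically good at every $\ell$. By Theorem~\ref{main}, the fields $\mathbb{Q}((t_{1}))\cdots((t_{n}))$ are not algebraically good at any odd $\ell$.

\begin{thebibliography}{NSW}

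\bibitem[Ba]{ba} O. Barrett, \emph{The derived category of the abelian category of constructible sheaves}, Manuscripta Math. 166 (2021).

\bibitem[Be]{be} A. Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[BS]{bs} B. Bhatt, P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015), 99--201.

\bibitem[Bo]{bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[EK]{ek} M. Emerton, M. Kisin, \emph{Extensions of crystalline representations}, preprint.

\bibitem[Il]{il} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem[Ja]{ja} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. 280 (1988), 207--245.

\bibitem[KPT]{kpt} L. Katzarkov, T. Pantev, B. To\"en, \emph{Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009), 633--686.

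\bibitem[KLR]{klr} C. Khare, M. Larsen, R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\bibitem[KPR]{kpr} F.-V. Kuhlmann, M. Pank, P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986), 39--67.

\bibitem[NSW]{nsw} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[No]{no} M. Nori, \emph{Constructible sheaves}, in: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.

\bibitem[PZ]{pz} A. Petrov, B. Zavyalov, \emph{Formality for rigid-analytic spaces satisfying the weight-monodromy conjecture}, arXiv:2607.14517.

\bibitem[Ra]{ra} R. Ramakrishna, \emph{Infinitely ramified Galois representations}, Ann. of Math. 151 (2000), 793--815.

\bibitem[Se]{se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

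\end{thebibliography}
\end{document}
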